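# Sharp bounds on linear growth in scalar-tensor-vector gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the sub-horizon growth of baryon perturbations in scalar-tensor-vector gravity (MOG), with dynamical $G$ and vector mass. We first restore the vector force, which an earlier relativistic analysis had set to zero. We then show that $a/G$ is an exact growing mode for dust coupled to the light scalar, at any coupling and on every background solution. Radiation, the cosmological constant and the vector force turn it into an upper bound, so an increase of $G$ suppresses growth. For arbitrary non-negative potentials and non-decreasing $G$, we bound the growth by that of baryons and radiation in general relativity. Both bounds are sharp for the kinetic signs of MOG. With the standard acoustic amplitude at decoupling, an analytic estimate gives $\sigma_8\lesssim0.36$ and $f\sigma_8(z=0.51)\lesssim0.24$, about half the observed values. An enhanced $G$ therefore cannot replace dark matter in linear structure formation.

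## 1. Introduction

Scalar-tensor-vector gravity, or MOG [1], replaces dark matter by a large gravitational coupling $G=G_N(1+\alpha)$. A repulsive vector field of mass $\mu$ cancels the excess at short distances. Galactic rotation curves give $\alpha\simeq8.9$ and $\mu\simeq0.042\ {\rm kpc}^{-1}$ [2].

Jamali, Roshan and Amendola [3] studied the linear perturbations of MOG and of its variant mMOG [4], at constant $\mu$. On particular numerical backgrounds they found slower growth than in $\Lambda$CDM. Their fit to redshift-space distortion (RSD) data required $\sigma_8=1.44$ in MOG and $1.59$ in mMOG, and they left viability open. Davari and Rahvar [5] later obtained an acceptable fit with a power-law potential, again with $\sigma_8$ free. Moffat [6] has recently argued that the identification $G_{\rm eff}\rho_b=G_N\rho_m$ makes the linear growth and $\sigma_8$ of MOG equal to those of $\Lambda$CDM. These works do not determine how much growth the field equations allow.

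Several general results bear on this question. Dodelson [7] and Pardo and Spergel [8] showed how difficult it is to obtain the observed power spectrum from baryons alone, without bounding the growth in a class of actions. On the power-law dust background of Brans–Dicke theory, the growing mode is known to be $a^{(\omega+2)/(\omega+1)}$ [9]. The closest result to ours is due to Costa et al. [10]. They found that a massless scalar force between dark matter particles leaves the growth of the gravitational potential unchanged in the matter era, at leading order in the force strength.

Here we show that, for a universally coupled scalar, this cancellation holds to all orders and on every background. We turn it into an inequality that includes radiation, potentials and the vector force (Theorem 1). We then obtain a bound for arbitrary non-negative potentials (Theorem 2). Finally, we prove the slower growth seen numerically in [3] and compare the bounds with observation.

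## 2. The scalar-tensor-vector theory

Let $F=1/G$ and $\sigma=\ln\mu$. With signature $(-+++)$, we take

$$
S=\int\! d^4x\sqrt{-g}\,\Big\{\frac{1}{16\pi}\Big[FR-\frac{\omega}{F}(\nabla F)^2-\omega_\mu F(\nabla\sigma)^2-2U-B^2-2\mu^2\phi^2\Big]+J^\alpha\phi_\alpha\Big\}+S_m. \tag{1}
$$

Here $B_{\alpha\beta}=\nabla_\alpha\phi_\beta-\nabla_\beta\phi_\alpha$ and $U=U_1(F)+FU_2(\sigma)$. The current $J^\alpha=\kappa\rho u^\alpha$ is conserved, and $\rho$ is the baryon rest-mass density.

The MOG of [3] has $\omega=\omega_\mu=-8\pi$ and $U=\Lambda F$ with $\Lambda\ge0$. In mMOG, $\omega=-c$ with $c=0.33\times8\pi$. We allow either sign of the kinetic terms and assume only $|2\omega+3|>1$. The sign of $B^2$ in (1) is the one that gives the Yukawa repulsion of [1,2]. It is opposite to the sign printed in [3], which does not affect the background.

The field equations are

$$
FR_{\alpha\beta}=8\pi\big(T_{\alpha\beta}-\tfrac12g_{\alpha\beta}T\big)+\frac{\omega}{F}\nabla_\alpha F\nabla_\beta F+\omega_\mu F\nabla_\alpha\sigma\nabla_\beta\sigma+\nabla_\alpha\nabla_\beta F+g_{\alpha\beta}\big(\tfrac12\Box F+U\big), \tag{2}
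$$

$$
(2\omega+3)\Box F=8\pi T+2FU_F-4U,\qquad \omega_\mu\nabla_\alpha(F\nabla^\alpha\sigma)=U_\sigma+2\mu^2\phi^2, \tag{3}
$$

$$
\nabla_\beta B^{\beta\alpha}=\mu^2\phi^\alpha-4\pi J^\alpha,\qquad u^\beta\nabla_\beta u_\alpha=\kappa B_{\alpha\beta}u^\beta. \tag{4}
$$

The tensor $T_{\alpha\beta}$ includes baryons, radiation and the Proca field.

Consider a flat expanding universe. Equation (4) gives $\phi^0=h\equiv4\pi\kappa\rho/\mu^2$. The vector then has $\rho_\phi=p_\phi=\epsilon\rho$, where $\epsilon=2\pi\kappa^2\rho/\mu^2$. Define

$$
m=4\pi\rho a^3={\rm const},\qquad y=\frac{\rho}{\rho_r}=\frac{a}{a_{\rm eq}},\qquad D=y+\frac23,\qquad \tilde H=H+\frac{\dot F}{2F}.
$$

The function $D$ is the Mészáros growing mode [11]. The Friedmann constraint, the spatial part of (2) and the first of (3) become

$$
3F\tilde H^2=8\pi(\rho+\rho_r+\rho_\phi)+U+\mathcal K,\qquad \mathcal K=\frac{(2\omega+3)\dot F^2}{4F}+\frac{\omega_\mu F\dot\sigma^2}{2}, \tag{5}
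$$

$$
\frac{d}{dt}\big(a^3F\tilde H\big)=m\frac{D}{y}+a^3U, \tag{6}
$$

$$
(2\omega+3)\frac{d}{dt}\big(a^3\dot F\big)=2m(1-2\epsilon)+a^3(4U-2FU_F). \tag{7}
$$

Neither the scalar kinetic terms nor the vector field appear in (6), since the fluids enter it only through $\rho-p$. This is why our bounds are insensitive to the ghost signs of MOG.

For MOG and mMOG with $\epsilon<1/2$, Eq. (7) shows that $a^3\dot F$ decreases. Hence $\dot G\ge0$ at one time implies $\dot G\ge0$ afterwards.

## 3. The perturbed equations

We use the metric $ds^2=-(1+2\Psi)dt^2+a^2(1+2\Phi)d\mathbf x^2$ and write $u_i=\partial_iv$ and $\phi_i=\partial_i\chi$. Then $B_{i0}=\partial_iE$, with $E=\delta\phi_0-\dot\chi$. In Fourier space, the baryon density contrast $\delta$ and velocity potential $v$ obey

$$
\dot\delta+3\dot\Phi=\frac{k^2}{a^2}v,\qquad \dot v+\Psi=\kappa E. \tag{8}
$$

The time and space components of the Proca equation are

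$$
\delta\phi_0=-h(\delta+\Psi-2\delta\sigma)-\frac{k^2E}{a^2\mu^2},\qquad \chi=hv+\frac{(aE)^{\cdot}}{a\mu^2}.
$$

Insert these in the definition of $E$. Using (8), $\dot h/h=-3H-2\dot\sigma$ and $\kappa h=2\epsilon$, we obtain

$$
\frac{d}{dt}\Big[\frac{(aE)^{\cdot}}{a\mu^2}\Big]+\Big(1+2\epsilon+\frac{k^2}{a^2\mu^2}\Big)E=-h\big[\delta-3Hv-2(\delta\sigma+\dot\sigma v)\big]. \tag{9}
$$

This equation is exact at linear order.

In [3] it was inferred from $\nabla_\alpha\nabla_\beta B^{\alpha\beta}=0$ that $E=0$. That relation holds for every antisymmetric tensor and cannot constrain $E$. Indeed, at constant $\mu$, Eq. (9) allows $E\equiv0$ only if the comoving density contrast $\delta-3Hv$ vanishes. The vector force must therefore be kept.

## 4. Perturbations on sub-horizon scales

We start at a time $t_i$ when the baryons have decoupled from the photons. As in [3], we use the quasi-static sub-horizon limit. Specifically, we assume that:

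- $k/a$ is much larger than $H$ and the other background rates;
- the radiation is smooth, and the scalar and vector perturbations are those sourced by the baryons;
- $\epsilon\ll1$, so that the vector carries little of the energy.

For the parameters of [2], with $\kappa^2=\alpha G_N$, one has $\epsilon\simeq10^{-2}$ at $z=1060$ and smaller values later.

The source of $\delta\sigma$ in (3) and the perturbed vector stress are $O(\epsilon\rho\delta)$, so both drop out. The time component of (2) and the first of (3) give

$$
-F\frac{k^2}{a^2}\Psi=4\pi\rho\delta+\frac{k^2}{2a^2}\delta F,\qquad (2\omega+3)\Big(\frac{k^2}{a^2}+M^2\Big)\delta F=8\pi\rho\delta,
$$

where $M^2=2(FU_{FF}-U_F)/(2\omega+3)$. We take the scalar to be either light, $|M|\ll k/a$, or massive with $M^2\ge0$. We recover the usual scalar-tensor result [12],

$$
\frac{k^2}{a^2}\Psi=-4\pi GY_k\rho\delta,\qquad Y_k=1+\frac{1}{2\omega+3}\,\frac{k^2}{k^2+a^2M^2}.
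$$

The factor $Y_k$ lies between $1$ and its light-field value

$$
Y=\frac{2\omega+4}{2\omega+3}\in(0,2).
$$

This value is $0.979$ in MOG and $0.926$ in mMOG.

Equation (9) reduces to $E=-4\pi\kappa\rho\delta/(\mu^2+k^2/a^2)$. With $\Pi=a^2\dot\delta$, Eq. (8) becomes

$$
\dot\delta=\frac{\Pi}{a^2},\qquad \dot\Pi=\frac ma\,(GY_k-G_V)\,\delta,\qquad G_V=\frac{\kappa^2k^2}{k^2+a^2\mu^2}. \tag{10}
$$

The function $\mu(t)$ is arbitrary, and the neglected time derivatives of $E$ are consistent: the squared oscillation frequency induced by the repulsion satisfies $4\pi\rho G_V\le2\epsilon k^2/a^2$.

For constant $G$ and $\mu$, with $Y_k=1$, Eq. (10) contains the familiar MOG force law [2,6]. The term $G_V$ is absent from [3]. It is not small, since at decoupling $a\mu\simeq0.04\ {\rm Mpc}^{-1}$ for the parameters of [2].

## 5. Analytic integration

The statements in this section are exact consequences of (5)–(7) and (10).

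### 5.1 A comparison lemma

We call a pair of positive functions $(X,Z)$ a *barrier* if

$$
\dot X\ge\frac{Z}{a^2},\qquad \dot Z\ge\frac ma\,GY_kX. \tag{11}
$$

We treat the vector force under either of two conditions.

- **(W)** $G_V\le2GY_k$. This holds whenever the net force is attractive. It places no restriction on how $\mu$ varies.
- **(S)** $a\mu$ is non-decreasing and $\dot Z\ge HZ$. Here $\kappa$ is unrestricted.

**Lemma.** *Let $(X,Z)$ be a barrier, and put $u=|\delta|/X$ and $w=|\Pi|/Z$. Under (W),*

$$
u\le\bar u\equiv(1-\theta)u_i+\theta w_i,\qquad w\le\bar u+w_i\frac{X_iZ_i}{XZ},\qquad \theta=X_iZ_i\int_{t_i}^t\frac{\dot X\,dt}{X^2Z}\in[0,1). \tag{12}
$$

*In particular, $u\le\max(u_i,w_i)$. Under (S), this last inequality holds with $|\dot\delta_i|$ replaced by*

$$
\big(\dot\delta^2+4\pi\rho G_V\delta^2\big)_i^{1/2}. \tag{13}
$$

*Proof.* Under (W) we have $|GY_k-G_V|\le GY_k$. Equations (10) and (11) then give, almost everywhere,

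$$
\dot u\le\frac{\dot X}{X}(w-u),\qquad \dot w\le\frac{\dot Z}{Z}(u-w).
$$

The off-diagonal coefficients are non-negative. By Kamke's comparison principle [13], $u$ and $w$ are bounded by the solution $(\bar u,\bar w)$ of the corresponding equalities with the same initial values. Subtracting the two equalities gives

$$
\bar w-\bar u=(w_i-u_i)\frac{X_iZ_i}{XZ}.
$$

One more integration gives (12). Since $Z$ increases, $\theta\le1-X_i/X$.

Under (S), define the Sonin-type energy $\hat\Pi^2=\Pi^2+maG_V\delta^2$. As $G_V$ is non-increasing,

$$
\frac{d\hat\Pi^2}{dt}=\frac{2m}{a}GY_k\,\Pi\delta+m(aG_V)^{\cdot}\delta^2\le2\frac{\dot Z}{X}|\Pi||\delta|+\frac{\dot Z}{Z}\big(\hat\Pi^2-\Pi^2\big).
$$

Now set $w=\hat\Pi/Z$ and $\xi=|\Pi|/\hat\Pi\in[0,1]$. Then

$$
\dot w\le\frac{\dot Z}{Z}\Big[\xi u-\frac{1+\xi^2}{2}w\Big]\le\xi\frac{\dot Z}{Z}(u-w),\qquad \dot u\le\frac{\dot X}{X}(w-u).
$$

Whichever of $u$ and $w$ is larger cannot increase, so $\max(u,w)$ is non-increasing. ∎

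### 5.2 A light scalar: growth is bounded by $a/G$

Let $X=aF=a/G$. Then $a^2\dot X=a^3F\tilde H+a^3\dot F/2$, and Eqs. (6) and (7) give the identity

$$
\frac{d}{dt}\big(a^2\dot X\big)=\frac ma\,GYX+\mathcal S,\qquad 
\mathcal S=\frac{2m}{3y}-\frac{2m\epsilon}{2\omega+3}+a^3\,\frac{(2\omega+5)U-FU_F}{2\omega+3}. \tag{14}
$$

Without $\mathcal S$, this is the growth equation itself. No special background or initial condition has been used.

For $U=FU_2(\sigma)$, the last term of $\mathcal S$ equals $a^3YU$. Thus $\mathcal S\ge0$ in MOG and mMOG, for any evolution of $\mu$. The same holds for $\omega<-2$ and $U\propto F^j\ge0$ with $j\ge2\omega+5$, which includes the potentials of [5].

**Theorem 1.** *Let the scalar be light, let $\mathcal S\ge0$, and let $a/G$ be increasing at $t_i$. Under (W),*

$$
|\delta(t)|\le\frac{a}{a_i}\,\frac{G_i}{G}\,\max\Big\{|\delta_i|,\ \frac{|\dot\delta_i|}{H_i-\dot G_i/G_i}\Big\}. \tag{15}
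$$

*In MOG and mMOG with non-decreasing $a\mu$, the bound holds for every $\kappa$ after the replacement (13). For pure dust with $U=\kappa=0$, the solution $\delta\propto a/G$ attains the bound for every $\omega$ and every background.*

*Proof.* By (14), $X=a/G$ and $Z=a^2\dot X$ form a barrier, and the lemma gives (15).

For the second statement we check (S). In these models $\mathcal K\le0$, so (5) gives

$$
HZ=a^3\Big(F\tilde H^2-\frac{\dot F^2}{4F}\Big)\le\frac{2m}{3}\Big(1+\epsilon+\frac1y\Big)+\frac{a^3U}{3}.
$$

Equation (14) gives $\dot Z\ge mY+2m/(3y)+a^3YU$. Hence $\dot Z\ge HZ$ whenever $Y\ge\frac23(1+\epsilon)$, which both models satisfy.

The last statement is (14) with $\mathcal S=0$. ∎

Thus raising $G$ from $G_N$ to $G_N(1+\alpha)$ after decoupling lowers the bound by the factor $1+\alpha$.

### 5.3 Arbitrary potentials

We now drop the conditions on $\mathcal S$ and on the lightness of the scalar. Define

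$$
q=\max(1,Y),\qquad \Gamma(t)=\exp\int_{t_i}^t\max\Big(0,-\frac{\dot G}{G}\Big)dt.
$$

For the kinetic sign of MOG, $q=1$. The factor $\Gamma$ records only the decreases of $G$. We also need the decaying Mészáros mode [11],

$$
D_-(y)=D\ln\frac{s+1}{s-1}-2s,\qquad s=\sqrt{1+y}.
$$

**Theorem 2.** *Assume (W), $U\ge0$ and $\tilde H_i>0$. Then*

$$
|\delta(t)|\le\Gamma\Big(\frac{D}{D_i}\Big)^{q}\max\Big\{|\delta_i|,\ \frac{D_i|\dot\delta_i|}{q\,y_i\tilde H_i}\Big\}. \tag{16}
$$

*Condition (W) can be dropped in (16), after the replacement (13), if $a\mu$ is non-decreasing and $\mathcal K\le4\pi\rho(1-2\epsilon)+2U$. This inequality is automatic for the kinetic signs of MOG.*

*If (W) holds and $G$ is non-decreasing, then moreover*

$$
|\delta|\le\Big(\frac{D}{D_i}\Big)^{q-1}\Big[A|\delta_i|+B\frac{|\dot\delta_i|}{H_*}\Big],\qquad 
\frac{|\dot\delta|}{H}\le q\Big(\frac{D}{D_i}\Big)^{q-1}\Big[A|\delta_i|+(B+1)\frac{|\dot\delta_i|}{H_*}\Big], \tag{17}
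$$

*where*

$$
A=\frac{D}{D_i},\qquad B=\frac94\,s_i\,D_-(y_i)\,D,\qquad H_*=\min\Big\{\tilde H_i,\ \sqrt{\tfrac{8\pi}{3}G_i(\rho+\rho_r)_i}\Big\}.
$$

*Proof.* **The barrier.** Put $I=a^3F\tilde H$ and $K=GI=a^3\tilde H$. By (6), $\dot I\ge mD/y$, so $I$ stays positive. Take

$$
X=\Gamma D^q,\qquad Z=\frac{q}{a_{\rm eq}}\,\Gamma G\,I\,D^{q-1}.
$$

Since $\tilde H=H-\dot G/2G$,

$$
\dot X-\frac{Z}{a^2}=\Gamma D^{q-1}\Big[\frac{qy}{2}\frac{\dot G}{G}+D\frac{\dot\Gamma}{\Gamma}\Big].
$$

This is non-negative if $\dot G\ge0$. If $\dot G<0$, the bracket equals $(D-qy/2)|\dot G|/G$, which is positive because $q<2$.

Both $\Gamma G$ and $D$ are non-decreasing, so

$$
\dot Z\ge\frac{q}{a_{\rm eq}}\Gamma GD^{q-1}\,\frac{mD}{y}=\frac ma\,qGX.
$$

As $Y_k\le q$, the pair is a barrier, and (16) follows from the lemma.

**Strong repulsion.** We have

$$
\frac{\dot Z}{Z}\ge\max\Big(0,\frac{\dot G}{G}\Big)+\frac{\dot I}{I}\ge\frac{\dot G}{2G}+\frac{\dot I}{I}.
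$$

Thus $\dot Z\ge HZ$ follows from $\dot I\ge\tilde HI$. By (5) and (6), this is equivalent to the stated inequality for $\mathcal K$.

**Non-decreasing $G$.** Now $\Gamma=1$. We first show that

$$
K\ge K_*\equiv H_*a_i^3\,\frac{ys}{y_is_i}. \tag{18}
$$

The definition of $H_*$ gives $K_*^2=\frac23\nu mG_ia^2(a+a_{\rm eq})$ with a constant $\nu\le1$. Therefore

$$
K_*\frac{dK_*}{da}=\nu mG_ia^2\frac Dy,\qquad \frac{d\ln K_*}{d\ln a}\le\frac32.
$$

We also have $\dot a=K/a^2+a\dot G/2G$ and $\dot K\ge mG_iD/y+K\dot G/G$. Combining these relations,

$$
\frac{d}{dt}\ln\frac{K}{K_*}\ge\frac{mG_iD}{yK}\Big(1-\frac{K^2}{K_*^2}\Big)+\frac{\dot G}{4G}.
$$

The ratio $K/K_*$ is at least $1$ initially and increases wherever it is below $1$. This proves (18).

The velocity term in (12) now satisfies

$$
X\theta w_i=D^qD_i^q\,|\Pi_i|\,a_{\rm eq}\int_{y_i}^{y}\frac{dy}{D^{2q}K}\le\Big(\frac{D}{D_i}\Big)^{q-1}DD_i\,s_i\,\frac{|\dot\delta_i|}{H_*}\int_{y_i}^{\infty}\frac{dy}{ysD^2}.
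$$

Direct differentiation gives $d(D_-/D)/dy=-4/(9ysD^2)$, so the last integral equals $9D_-(y_i)/(4D_i)$. Together with $1-\theta\le1$, this gives the first inequality in (17).

For the second, the bound on $w$ in (12) yields

$$
|\dot\delta|\le\dot X\bar u+(a_i/a)^2|\dot\delta_i|.
$$

Here $\dot X\le qHX$, and (18) gives $H\ge K_*/a^3\ge H_*(a_i/a)^2$. The result follows. ∎

For $q=1$, the bounds on $\delta$ cannot be improved within the class. In the Einstein limit $|\omega|\to\infty$, with $U=\kappa=\mathcal K=0$, the solution $\delta\propto D$ attains (16). The solution with $\delta_i=0$ attains the coefficient $B$ as $y\to\infty$. We do not claim that the exponent is optimal when $q>1$.

Under (W), the proof uses only (6), (10) and $0\le Y_k\le q<2$. It therefore extends to other scalar kinetic functions with $Y_k$ in this range, and to the constant-$G$ limit used in [6].

### 5.4 The growth rate in closed form

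We can also prove the comparison with $\Lambda$CDM made numerically in [3]. Take $\omega<-2$, $U=\Lambda F$ and constant $\mu$, and neglect radiation and $\epsilon$.

By (6) and (7), the quantity $a^3[FH-(1+\omega)\dot F]$ is conserved. It vanishes on the branch of Uehara and Kim [14], which other solutions approach as $a^3FH$ grows. On this branch,

$$
F\propto a^{1/(1+\omega)},\qquad H^2\propto a^{-n}(1+\zeta),\qquad n=3+\frac{1}{1+\omega}\in(2,3).
$$

Here $\zeta\propto a^n$ is the ratio of the $\Lambda$ term to the matter term in (5). Put $\Omega=1/(1+\zeta)$. For $G_V=0$, Eq. (10) becomes

$$
\delta''+\Big(2-\frac{n\Omega}{2}\Big)\delta'=\frac{n(n-2)}{2}\,\Omega\,\delta,
$$

where a prime denotes $d/d\ln a$. Substitution shows that $\delta=H$ is a solution, just as in general relativity [15]. Reduction of order gives the growing mode

$$
\delta\propto H\int_0^a\frac{da}{(aH)^3}\propto a^{n-2}\,{}_2F_1\Big(1,\,1-\frac2n;\,\frac52-\frac2n;\,-\zeta\Big). \tag{19}
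$$

Write its growth rate as $f=\delta'/\delta=ng_n$. Then

$$
\frac{dg_n}{d\ln\zeta}=-g_n^2+\frac{\Omega(1+g_n)}{2}-\frac{2g_n+\Omega}{n},\qquad g_n(0)=1-\frac2n.
$$

The case $n=3$ is $\Lambda$CDM. For $n<3$, the difference $g_3-g_n$ is initially positive. At a zero its derivative would be $(2g_3+\Omega)(1/n-1/3)>0$, so it has no first zero. Hence

$$
f<\frac n3\,f_{\Lambda{\rm CDM}}\qquad\text{at equal }\Omega. \tag{20}
$$

The vector force adds a negative term to the equation for $f$. For the same initial data, (20) therefore persists as long as $\delta>0$.

## 6. Comparison with observation

Theorem 2 relates the present amplitude to the amplitude at decoupling, so $\sigma_8$ is no longer free. We apply (17) with $q=1$.

The coefficients $A$ and $B$ depend on the baryon-to-radiation ratio and not on $G$. With $\Omega_bh^2=0.0224$, $\Omega_rh^2=4.18\times10^{-5}$ and $z_i=1060$ [16], we have $y_0=536$, $y_i=0.505$ and $D_-(y_i)=0.223$. At $z=0$ this gives

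$$
A\simeq458,\qquad B\simeq330. \tag{21}
$$

The rest of this section is an analytic estimate rather than a theorem. We assume adiabatic fluctuations with the acoustic amplitude and damping scale seen in the CMB. We also take $H_*\simeq H_i$, as is appropriate when the extra fields carry little energy at decoupling.

In the tight-coupling approximation [17], the rms perturbations per logarithmic interval of $k$ are

$$
\delta_i=\delta_a\cos\varphi,\qquad \frac{\dot\delta_i}{H_i}=-\delta_a\frac{kc_s}{a_iH_i}\sin\varphi,\qquad \delta_a\simeq\frac{3\sqrt{A_s}}{(1+R_i)^{1/4}}\,e^{-k^2/k_D^2},
$$

where $\varphi$ is the acoustic phase and $R=3\rho/4\rho_\gamma$. This $\delta_a$ includes the full enhancement by radiation driving.

We have $A_s=2.1\times10^{-9}$, $R_i=0.64$ and $c_s=0.45$. The CMB requires $k_Dr_s\simeq21$, where $r_s$ is the sound horizon [16]. For baryons and radiation at any constant $G$, the standard expression for $r_s$ [17] gives

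$$
a_iH_ir_s=\frac{2s_i}{y_i\sqrt{3R_{\rm eq}}}\ln\frac{\sqrt{1+R_i}+\sqrt{R_i+R_{\rm eq}}}{1+\sqrt{R_{\rm eq}}}\simeq0.56,\qquad R_{\rm eq}=1.27.
$$

Thus $kc_s/(a_iH_i)\simeq0.81\,kr_s$. The Cauchy–Schwarz inequality removes the phase from (17). Summing over all $k>a_iH_i$, without a window function, we find

$$
\langle\delta^2\rangle_0\lesssim(1.22\times10^{-4})^2\Big[3A^2+(0.81B)^2\frac{(k_Dr_s)^2}{4}\Big]\simeq(0.36)^2. \tag{22}
$$

The factor $3$ is the value of $\int_{a_iH_i}^\infty e^{-2k^2/k_D^2}\,dk/k$. The sum is dominated by modes well inside the horizon, and longer modes contribute negligibly.

Smoothing can only lower the variance, so (22) bounds $\sigma_8$. The second inequality in (17) bounds the RSD amplitude in the same way, with a factor $D(y)/D(y_0)\simeq1/(1+z)$.

| Quantity | Estimated upper limit | Required value |
|---|---|---|
| $\sigma_8$ | $0.36$ | $0.81$ in $\Lambda$CDM [16]; $1.44$ (MOG) and $1.59$ (mMOG) in [3] |
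| $f\sigma_8$ at $z=0.51$ | $0.24$ | $0.458\pm0.038$ [18] |

As in [3], we take the RSD measurement to apply to MOG. The limits are conservative. They ignore the suppression by $\Lambda$, by the vector force and by the window function, and they use the envelope of the acoustic oscillations. For a scalar of ordinary sign with $\omega\ge8\pi$ and non-decreasing $G$, they rise by less than 15%.

This also shows where the equivalence argued in [6] fails. Setting $G\rho_b=G_N\rho_m$ reproduces the late-time growth equation of $\Lambda$CDM. However, $G$ multiplies the radiation density as well, so equality remains at $z\simeq535$. In addition, the growth starts from the damped baryon perturbations rather than from those of a decoupled component. The classical difficulty of baryon-only cosmology [19] therefore survives the enhancement of $G$.

## 7. Discussion and conclusion

We have derived the linear vector equation of MOG with a dynamical mass and restored the vector force in the growth equation. The identity (14) then bounds the growth by $a/G$ for a light scalar, at any coupling. For arbitrary non-negative potentials, the kinetic signs of MOG and non-decreasing $G$, the growth is bounded by the Mészáros mode of general relativity. The slower growth found in [3] is thus a consequence of the field equations, and (19) and (20) give it in analytic form.

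The theorems hold within the quasi-static limit of Section 4. The numerical limits further assume (W), non-decreasing $G$ and the standard adiabatic acoustic amplitude. They come from the tight-coupling approximation rather than a likelihood analysis. Under these assumptions, MOG without dark matter falls short of the observed clustering by about a factor of two or more in amplitude, whatever its potentials and the size of $G$.

The hypotheses also identify the remaining options. These include a falling $G$, a strongly coupled attractive scalar, a negative potential, baryon isocurvature perturbations, or a component that clusters independently of the baryons. The last route is taken in [20], where non-relativistic quanta of the vector field act as dust. Our bounds do not exclude that version, but its structure is formed by a cold dark component rather than by the modified force law.
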